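\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\I}{\operatorname{Im}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\cR}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of divergence for 3d NLS]
{A short proof of divergence for infinite-variance nonradial solutions
to the 3d NLS equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $H^1$ solutions of the 3d focusing NLS equation
$i\partial_t u+\Delta u+|u|^2u=0$ with $M[u]E[u]<M[Q]E[Q]$ and
$\|u_0\|_{L^2}\|\nabla u_0\|_{L^2}>\|Q\|_{L^2}\|\nabla Q\|_{L^2}$, where
$M$ is the mass, $E$ the energy, and $Q$ the ground state. Holmer and
Roudenko showed that such a solution either blows up in finite time or
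diverges in $H^1$ along a sequence of times. We derive their theorem from
one linear differential inequality, obtained by replacing $|x|^2$ in the
virial identity with $\sum_j(1-\cos\epsilon x_j)$. The proof needs no
compactness, cutoff function, propagation estimate for the mass, or
bootstrap on the exterior mass.
\end{abstract}

\maketitle

\section{Introduction}

We study the focusing cubic nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{E:NLS}
i\partial_t u+\Delta u+|u|^2u=0,\qquad u(\cdot,0)=u_0\in H^1(\cR^3).
\end{equation}
By the local theory (see Cazenave \cite{C}), there is a unique maximal
solution $u\in C((T_*,T^*);H^1)$, with $T_*<0<T^*$. When $T^*$ is finite,
$\|\nabla u(t)\|_{L^2}\to\infty$ as $t\nearrow T^*$, and the solution is
said to \emph{blow up} in finite forward time. The flow conserves the mass
and the energy,
$$
M[u]=\|u\|_{L^2}^2,\qquad
E[u]=\frac12\|\nabla u\|_{L^2}^2-\frac14\|u\|_{L^4}^4 .
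$$
Let $Q$ denote the ground state, that is, the positive radial $H^1$
solution of $-Q+\Delta Q+Q^3=0$. Our concern is with data for which
\begin{equation}\label{E:hyp}
M[u]E[u]<M[Q]E[Q],\qquad
\|u_0\|_{L^2}\|\nabla u_0\|_{L^2}>\|Q\|_{L^2}\|\nabla Q\|_{L^2}.
\end{equation}

If, in addition, $xu_0\in L^2$, then the convexity argument of
Vlasov-Petrishchev-Talanov \cite{VPT} and Glassey \cite{G} yields blow-up
in finite time; see \cite{KRRT}, \cite{HR08}. The same is true for radial
data \cite{HR08}, by the method of Ogawa-Tsutsumi \cite{OT1}. With neither
assumption, Holmer-Roudenko \cite[Theorem 1.1]{HR} obtained the following
result, whose negative energy case goes back to Glangetas-Merle \cite{GM}.

\begin{theorem}\label{T:main}
Let $u_0\in H^1(\cR^3)$ satisfy \eqref{E:hyp}. Then either $T^*<\infty$,
or $T^*=\infty$ and $\|\nabla u(t_n)\|_{L^2}\to\infty$ for some sequence
$t_n\to+\infty$. The corresponding alternative holds backward in time.
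\end{theorem}

The purpose of this note is to give a short proof of Theorem \ref{T:main}.
Apart from the local theory, it uses only the Sobolev embedding and the
sharp Gagliardo-Nirenberg inequality.

The original proof in \cite{HR} rests on profile decomposition and the
construction of a critical solution. Proofs by localized virial identities
were later given by Akahori-Nawa \cite{AN} and Du-Wu-Zhang \cite{DWZ}. More
recently, Yang \cite{Y} showed that the first alternative always occurs, as
conjectured in \cite{HR} (see Liu-Yang \cite{LY} for other powers and
dimensions). That stronger result, which we neither use nor recover,
requires a multiplier adapted to the solution, built from a constrained
projection and controlled by a maximal function estimate.

The simplest earlier proof known to us, and the closest to ours, is that of
\cite{DWZ}. It assumes that $u$ is global and bounded in $H^1$, and works
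with two cutoffs. The first shows that the mass outside a ball of radius
$R$ stays small up to a time $cR$. The second truncates $|x|^2$, subject to
conditions on its derivatives, and produces three error terms in the virial
identity. One of these has a sign, and the other two are estimated by the
exterior mass. The constant $c$ and the radius $R$ are then chosen so that
the truncated variance becomes negative before the bound on the exterior
mass expires.

We avoid estimating the exterior mass altogether. Take the weight
$$
w(x)=\sum_{j=1}^3(1-\cos\epsilon x_j),\qquad\text{for which}\qquad
\Delta w=\epsilon^2(3-w).
$$
Because of this identity, the nonlinear error in the virial identity for
$z=\int w|u|^2$ is exactly $\epsilon^2\int w|u|^4$, with the \emph{same}
weight. A pointwise bound compares the error with $z$ itself, and gives
$$
z''\le\epsilon^2(\kappa^2z-\delta)\qquad\text{for all }t\geq0,
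$$
where $\kappa,\delta>0$ do not depend on $\epsilon$. This inequality is
linear and needs no smallness of $z$, so an integrating factor finishes the
proof.

Several ingredients are borrowed. Lemma \ref{L:negative} and its proof are
standard \cite{KRRT}, \cite{HR08}. Discarding the gradient error by its
sign is a device of \cite{OT1}. The idea that a truncated variance can
control its own error terms appears, in the form of a continuity argument
for the exterior mass, in Ogawa-Tsutsumi \cite{OT2}, Nawa \cite{N}, and
\cite{AN}. The vanishing of the normalized initial terms as the scale of
the weight grows is used in \cite{DWZ}. Finally, $1-\cos$ is the usual
substitute for a second moment in probability, as in the proof of L\'evy's
continuity theorem. What we have not seen before is the use of this weight
for the present problem, and the reduction to a linear inequality valid for
all time.

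In \S\ref{S:ground} we recall why the virial functional is uniformly
negative under \eqref{E:hyp}. In \S\ref{S:virial} we insert the weight $w$
into the virial identity, and in \S\ref{S:proof} we prove Theorem
\ref{T:main}. For completeness, Appendix \ref{S:appendix} verifies the
standard virial identity for $H^1$ solutions.

\section{Ground state and the virial functional}\label{S:ground}

Put $q=\|Q\|_{L^2}\|\nabla Q\|_{L^2}$. The sharp Gagliardo-Nirenberg
inequality of Weinstein \cite{W}, together with the Pohozhaev identities
$\|\nabla Q\|_{L^2}^2=3\|Q\|_{L^2}^2$ and $\|Q\|_{L^4}^4=4\|Q\|_{L^2}^2$,
states that
\begin{equation}\label{E:GN}
\|v\|_{L^4}^4\le\frac{4}{3q}\|v\|_{L^2}\|\nabla v\|_{L^2}^3
\quad\text{for }v\in H^1(\cR^3),\qquad M[Q]E[Q]=\frac{q^2}{6}.
\end{equation}

\begin{lemma}[negativity of the virial functional]\label{L:negative}
Assume \eqref{E:hyp}, and set $\delta=4\big(M[Q]E[Q]/M[u]-E[u]\big)>0$.
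Then, for all $t\in(T_*,T^*)$,
\begin{equation}\label{E:negative}
4\|\nabla u(t)\|_{L^2}^2-3\|u(t)\|_{L^4}^4\le-3\delta .
\end{equation}
\end{lemma}

\begin{proof}
If $\|u(t)\|_{L^2}\|\nabla u(t)\|_{L^2}=q$ at some time, then \eqref{E:GN}
gives $E[u]\ge\frac16\|\nabla u(t)\|_{L^2}^2$, and so $M[u]E[u]\ge q^2/6$,
contrary to \eqref{E:hyp}. By continuity,
$M[u]\|\nabla u(t)\|_{L^2}^2>q^2=6M[Q]E[Q]$ for all $t$. Hence the left side
of \eqref{E:negative}, which equals $12E[u]-2\|\nabla u(t)\|_{L^2}^2$, is
less than $-3\delta$.
\end{proof}

\section{Virial identity with a periodic weight}\label{S:virial}

Let $w$ be smooth, real-valued, and bounded together with all its
derivatives. For any $H^1$ solution of \eqref{E:NLS}, the function
$z(t)=\int w|u(t)|^2\,dx$ is $C^2$ and obeys the usual virial identities
(see Appendix \ref{S:appendix})
\begin{align}
z'&=2\I\int\bar u\,\nabla w\cdot\nabla u,\label{E:v1}\\
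z''&=4\sum_{j,k}\RE\int\partial_j\partial_kw\;\partial_ju\,\partial_k\bar u
-\int\Delta w\,|u|^4-\int\Delta^2w\,|u|^2.\label{E:v2}
\end{align}

\begin{lemma}[periodic virial inequality]\label{L:virial}
Let $\epsilon>0$ and $w(x)=\sum_{j=1}^3(1-\cos\epsilon x_j)$, so that
$0\le w\le6$. Then
\begin{align}
\epsilon^{-1}z'&=2\sum_{j=1}^3\I\int\sin(\epsilon x_j)\,\bar u\,\partial_ju,
\label{E:z1}\\
\epsilon^{-2}z''&\le4\|\nabla u\|_{L^2}^2-3\|u\|_{L^4}^4
+\int w|u|^4+3\epsilon^2M[u].\label{E:z2}
\end{align}
\end{lemma}

\begin{proof}
Formula \eqref{E:z1} is \eqref{E:v1}. The Hessian of $w$ is diagonal with
entries $\epsilon^2\cos\epsilon x_j$, so $\Delta w=\epsilon^2(3-w)$ and
$\Delta^2w=-\epsilon^4(3-w)$. Thus \eqref{E:v2} reads
$$
\epsilon^{-2}z''=4\sum_{j=1}^3\int\cos(\epsilon x_j)|\partial_ju|^2
-\int(3-w)|u|^4+\epsilon^2\int(3-w)|u|^2 .
$$
Now use $\cos\le1$ in the first term and $w\ge0$ in the last.
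\end{proof}

\section{Divergence of solutions}\label{S:proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Suppose that $T^*=\infty$ and $\sup_{t\ge0}\|\nabla u(t)\|_{L^2}<\infty$.
By the Sobolev embedding, we can fix $\kappa>0$ with
$6\kappa^{-2}\|u(t)\|_{L^6}^6\le\delta$ for all $t\ge0$. Let $w$ and $z$ be
as in Lemma \ref{L:virial}, with $3\epsilon^2M[u]\le\delta$. According as
$|u|\le\kappa$ or $|u|>\kappa$, we have the pointwise bound
$$
w|u|^4\le\kappa^2w|u|^2+6\kappa^{-2}|u|^6 .
$$
Inserting this and \eqref{E:negative} into \eqref{E:z2} gives
\begin{equation}\label{E:ODE}
z''\le\epsilon^2(\kappa^2z-\delta)\qquad\text{for all }t\ge0 .
\end{equation}
Equivalently,
$$
y'\le\epsilon\kappa\,y,\qquad\text{where}\quad
y=\epsilon^{-1}z'+\kappa z-\delta/\kappa .
$$

As $\epsilon\to0$, the functions $w$ and $\sin\epsilon x_j$ tend to zero
pointwise and stay bounded, while $|u_0|^2$ and $|u_0||\nabla u_0|$ are
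integrable. By \eqref{E:z1} and dominated convergence,
$y(0)\to-\delta/\kappa$. Fix $\epsilon$ so small that $y(0)<0$. Then
$$
y(t)\le y(0)\,e^{\epsilon\kappa t}\to-\infty\qquad\text{as }t\to+\infty .
$$
But \eqref{E:z1} and $z\ge0$ give
$y(t)\ge-6\|u_0\|_{L^2}\|\nabla u(t)\|_{L^2}-\delta/\kappa$, which is
bounded below. This is a contradiction.

Hence, if $T^*=\infty$, the continuous function $\|\nabla u(t)\|_{L^2}$ is
unbounded on $[0,\infty)$, and the sequence $t_n\to+\infty$ exists. For
negative time, apply this to the solution $\bar u(-t)$, whose data also
satisfy \eqref{E:hyp}.
\end{proof}

\begin{remark}[nonzero momentum]
The proof makes no assumption on the conserved momentum
$P[u]=\I\int\bar u\,\nabla u$. The Galilean refinement discussed in
\cite{HR} follows in the usual way. With $\xi=-P[u]/M[u]$, the solution
$e^{ix\cdot\xi-it|\xi|^2}u(x-2\xi t,t)$ has the same mass as $u$, and its
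squared gradient norm is $\|\nabla u(t)\|_{L^2}^2-|P[u]|^2/M[u]$. Applying
Theorem \ref{T:main} to it, we obtain the same conclusion for $u$ whenever
$$
M[u]E[u]-\tfrac12|P[u]|^2<M[Q]E[Q],\qquad
M[u]\|\nabla u_0\|_{L^2}^2-|P[u]|^2>q^2 .
$$
\end{remark}

\appendix

\section{Proof of the virial identities}\label{S:appendix}

We check \eqref{E:v1}--\eqref{E:v2} for $H^1$ solutions and for weights
that need not decay. Let $v$ and $g$ be the convolutions in $x$ of $u$ and
$|u|^2u$ with a standard mollifier. Then $v$ is $C^1$ in time with values
in every $H^k$, and $\partial_tv=i\Delta v+ig$. The product rule gives
\begin{align*}
\partial_t|v|^2&=-2\nabla\cdot\I(\bar v\nabla v)-2\I(\bar vg),\\
\partial_t\I(\bar v\,\partial_jv)
&=\tfrac12\partial_j\Delta|v|^2
-2\sum_k\partial_k\RE(\partial_jv\,\partial_k\bar v)
+\RE(\bar v\,\partial_jg-\bar g\,\partial_jv).
\end{align*}
Multiply the first line by $w$ and the second by $2\partial_jw$, sum over
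$j$, and integrate by parts to obtain
\begin{align*}
\frac{d}{dt}\int w|v|^2
&=2\I\int\bar v\,\nabla w\cdot\nabla v-2\I\int w\,\bar vg,\\
\frac{d}{dt}\,2\I\int\bar v\,\nabla w\cdot\nabla v
&=4\sum_{j,k}\RE\int\partial_j\partial_kw\;\partial_jv\,\partial_k\bar v
-\int\Delta^2w\,|v|^2\\
&\qquad-2\RE\int\bar g\,(2\nabla w\cdot\nabla v+v\Delta w).
\end{align*}
Since $H^1\subset L^6$, the function $|u|^2u$ is continuous in time with
values in $L^2$. Thus, as the mollification is removed, $v\to u$ in $H^1$
and $g\to|u|^2u$ in $L^2$, uniformly on compact time intervals. Every
integral above therefore converges locally uniformly in $t$, so $z\in C^2$
and both identities pass to the limit. The term $\I\int w\,\bar vg$ tends
to $\I\int w|u|^4=0$, which proves \eqref{E:v1}. Since $|u|^4\in W^{1,1}$,
the last term of the second identity tends to
$$
-\int\nabla w\cdot\nabla|u|^4-2\int\Delta w\,|u|^4=-\int\Delta w\,|u|^4,
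$$
which proves \eqref{E:v2}.

\end{document}
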